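# The exact trade-off between dependence and complexity in the invariance principle for Banach-valued time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a locally stationary time series in an arbitrary separable Banach space, with physical dependence coefficients $\delta_k$. We prove the functional central limit theorem, and validity of the block multiplier bootstrap, under the condition $\sum_k\phi(\sqrt k\,\delta_k)/\sqrt k<\infty$. The function $\phi$ depends only on the marginal laws. It can be the bracketing integral, or a modulus that vanishes at zero exactly when the i.i.d. central limit theorem holds. The condition is sharp for every concave $\phi$ and every nonincreasing summable $(\delta_k)$. Wu's condition $\sum\delta_k<\infty$ suffices by itself exactly in the spaces of type 2, and in every other space no rate of decay suffices. For Hölder curves in $C[0,1]$ the exact threshold is $\sum\delta_k\sqrt{\log k}<\infty$.

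## 1. Introduction

### 1.1 Setting

Let $B$ be a separable real Banach space and let $(\eta_i)_{i\in\mathbb Z}$ be i.i.d. A *model* is a family of $B$-valued random variables $Y(u)=H(u;\eta_0,\eta_{-1},\dots)$, $u\in[0,1]$. Put
$$Y_i(u)=H(u;\eta_i,\eta_{i-1},\dots),\qquad \|Y\|_2=\sup_u\big(E\|Y(u)\|^2\big)^{1/2}.$$
The physical dependence coefficients of Wu [W] are $\delta_k(Y)=\|Y-Y^{(k)}\|_2$, $k\ge1$, where $Y^{(k)}$ is obtained by replacing $\eta_{1-k}$ with an independent copy.

A model is *regular* if it is centered, $u\mapsto Y(u)$ is càdlàg into $L^2(B)$, and $\sum_k\delta_k(Y)<\infty$. It is *stationary* if it does not depend on $u$.

We observe $X_{i,n}=\mu(i/n)+Y_i(i/n)$, where $\mu$ has bounded variation. The partial sum process and its block multiplier bootstrap, as in [HR], are
$$G_n(t)=\frac1{\sqrt n}\sum_{i\le nt}Y_i(i/n),\qquad \hat G_n(t)=\frac1{\sqrt{nr}}\sum_{i\le nt}R_i\sum_{j\in I_i}(X_{j,n}-\hat\mu_j).$$
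Here the $R_i$ are independent standard normal multipliers, $I_i=\{i,\dots,(i+r-1)\wedge n\}$, and $\hat\mu_j$ is the average of the $X_{l,n}$ with $|l-j|\le b$. The integers $r=r_n$ and $b=b_n$ satisfy
$$r\to\infty,\qquad r/b\to0,\qquad rb/n\to0.$$

We say that $Y$ *satisfies the invariance principle* (IP) if there is a centered Gaussian process $G$, with continuous paths and independent increments, such that
$$(G_n,\hat G_n^{(1)},\dots,\hat G_n^{(d)})\Rightarrow(G,G^{(1)},\dots,G^{(d)})$$
in the uniform norm, for all $d$ and all such $\mu,r,b$. The replicates $\hat G_n^{(i)}$ use independent multipliers, and $G,G^{(1)},\dots$ are i.i.d. For regular $Y$ the limit is always the expected one:
$$\operatorname{Var}f(G(t))=\int_0^t\sigma_f^2(u)\,du,\qquad \sigma_f^2(u)=\lim_n\frac1n\operatorname{Var}\sum_{i=1}^nf(Y_i(u)),\qquad f\in B^*.\tag{1}$$

### 1.2 Previous results

For i.i.d. data, a second moment implies the central limit theorem (CLT) exactly in the spaces of type 2 [HP]. In other spaces one needs a complexity condition, such as Ossiander's [O]. For real stationary series, $\sum\delta_k<\infty$ suffices [W]. The question is how the two requirements interact.

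Martingale methods give invariance principles for stationary series in 2-smooth spaces, and in spaces of cotype 2 when dependence is measured in a pregaussian norm [DMP, C]. They do not cover $C[0,1]$. Linear processes inherit the CLT from their innovations in any space [RS]. Under $\beta$-mixing, a sharp bracketing theorem is due to Doukhan, Massart and Rio [DMR].

Under physical dependence, the best general entropy criterion I know is that of Phandoidaen and Richter [PR]. In the notation introduced below it reads $\sum_kJ(\delta_k)<\infty$.

Heinrichs and Rodríguez [HR] used it to prove IP in Banach spaces. They assume a Schauder basis, moments of order $2+\kappa$, Lipschitz dependence on $u$, more than $\sum k\delta_k<\infty$ in $L^{2+\kappa}$, and $b=o(\sqrt n)$. Their entropy condition is imposed on the whole dual ball, and it fails already for i.i.d. Brownian motions in $C[0,1]$ (see Section 6).

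### 1.3 New results

We use two measures of complexity. Both depend only on the marginal laws of the $Y(u)$.

**The CLT modulus.** For a centered model $Z$, let
$$\Gamma(Z)=\sup_n\ \sup_{u_1,\dots,u_n}n^{-1/2}E\Big\|\sum_{i=1}^nW_i\Big\|,\qquad W_i\text{ independent},\quad W_i\sim Z(u_i).$$
For stationary $Z$ this is Pisier's CLT norm.

The type 2 constant $T_2(v)$ of a linear operator $v$ is the least $T$ such that $E\|\sum vW_i\|^2\le T^2\sum E\|W_i\|^2$ for all independent centered $W_i$. The space $B$ has type 2 if the constant $T_2(B)$ of its identity is finite. Embed $B$ isometrically in $\ell^\infty$ and define
$$K_Y(a)=\inf\big\{\Gamma(Y-vY)+a\,T_2(v):\ v:B\to\ell^\infty\text{ linear},\ T_2(v)<\infty\big\}.$$
This function is nondecreasing and concave, and $K_Y(0+)=K_Y(0)$.

**The bracketing integral.** Choose any countable $\mathcal F\subset B^*$ with $\|x\|=\sup_{f\in\mathcal F}|f(x)|$. Let $N(\varepsilon)$ be the least number of sets $\mathcal C$ covering $\mathcal F$ such that $\|\sup_{f,g\in\mathcal C}|f(Y)-g(Y)|\|_2\le\varepsilon$. This is at most the usual bracketing number. Put
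$$J_Y(a)=\int_0^a\sqrt{\log N(\varepsilon)}\,d\varepsilon .$$

**Theorem 1 (sufficiency).** *Let $Y$ be a regular model in any separable Banach space, with $\delta_k(Y)\le\delta_k$ for a nonincreasing summable sequence $(\delta_k)$. If*
$$\sum_{k\ge1}\frac{\phi(\sqrt k\,\delta_k)}{\sqrt k}<\infty\tag{$*$}$$
*holds for $\phi=K_Y$ or for $\phi=J_Y$, then $Y$ satisfies IP.*

**Theorem 2 (sharpness).** *Let $\phi:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, with $\phi(0)=0$. Let $(\delta_k)$ be nonincreasing and summable. If $(*)$ fails, there is a bounded stationary regular model in $C(T)$, with $T$ a Cantor set, such that*
$$\delta_k(Y)\le2\delta_k,\qquad K_Y+J_Y\le C\phi,\qquad \|G_n(1)\|\to\infty\ \text{ in probability}.$$

So $(*)$ is necessary and sufficient for IP to hold for all regular models of complexity $O(\phi)$ and dependence $O(\delta_k)$. This is a statement about classes of models: an individual model may satisfy IP without $(*)$.

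With $\phi=K_Y$, Theorem 1 loses nothing in the square-integrable i.i.d. case.

**Corollary 1.** *For a centered law $P$ on $B$ with finite second moment, the following are equivalent.*

1. *$P$ satisfies the i.i.d. CLT.*
2. *Its modulus satisfies $K(0)=0$.*
3. *There is a strictly positive sequence $(\delta_k)$ such that every stationary model with marginal $P$ and $\delta_k(Y)\le\delta_k$ satisfies IP.*

With $\phi=J_Y$, condition $(*)$ is weaker than that of [PR], by concavity. Two cases show the difference.

| Case | Condition of [PR] | Exact condition |
|---|---|---|
| $\log N(\varepsilon)\asymp\varepsilon^{-2\theta}$, $0<\theta<1$, and $\delta_k=k^{-\alpha}$ | $\alpha>1+\frac{\theta}{1-\theta}$ | $\alpha>1+\frac{\theta}{2(1-\theta)}$ |
| $\delta_k$ geometric | $\int_0\log\frac1\varepsilon\,\sqrt{\log N(\varepsilon)}\,d\varepsilon<\infty$ | $\int_0\sqrt{\log\frac1\varepsilon\,\log N(\varepsilon)}\,d\varepsilon<\infty$ |

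We measure brackets uniformly in $u$, as [HR] do for the bootstrap. The limit theorems for $G_n$ alone in [PR] and [HR] use an average over $u$. For stationary models there is no difference.

The next theorem identifies the spaces in which complexity plays no role.

**Theorem 3 (dichotomy).**

*(a) If $B$ has type 2, every regular model in $B$ satisfies IP.*

*(b) If $B$ does not have type 2, then for every strictly positive sequence $(\delta_k)$ there is a bounded stationary regular model in $B$ with $\delta_k(Y)\le\delta_k$, whose marginal satisfies the i.i.d. CLT, but for which $G_n(1)$ is not bounded in probability.*

Part (a) was known for stationary series in 2-smooth spaces [DMP, C]. Spaces of type 2 need not even be reflexive [Ja], so the martingale inequalities used there are not available.

**Corollary 2 (continuous curves).** *Let $(\delta_k)$ be nonincreasing and summable. Let $Y$ be a regular model in $C[0,1]$ with $\delta_k(Y)\le\delta_k$ and, for some $\gamma>0$,*
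$$\sup_uE\sup_{|x-y|\le h}|Y(u)(x)-Y(u)(y)|^2=O(h^{2\gamma}).$$
*If $\sum\delta_k\sqrt{\log k}<\infty$, then $Y$ satisfies IP. If this series diverges, the CLT can fail even for stationary, bounded, uniformly Lipschitz curves.*

Section 4 also treats empirical processes indexed by discontinuous functions.

**Notation.** $E_m$ is conditional expectation given $\eta_0,\dots,\eta_{1-m}$. The constant $C$ may change from line to line. By Jensen's inequality,
$$\delta_k(E_mY)\le\delta_k(Y),\qquad\Gamma(E_mY)\le\Gamma(Y),\qquad\|(E_k-E_{k-1})Y\|_2\le\delta_k(Y).$$

## 2. Reduction to an approximation property

We work in $\ell^\infty$ over a countable index set. A model in $\ell^\infty$ is only required to have measurable coordinates, and weak convergence is understood as in [VW]. For centered $Z$ with $\|Z\|_2<\infty$, put
$$S(Z,n)=\sup_{A,(u_i)}E\max_j\Big\|\sum_{i\in A,\,i\le j}Z_i(u_i)\Big\|,\qquad\Lambda(Z)=\limsup_{n\to\infty}\frac{S(Z,n)}{\sqrt n}.$$
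The supremum is over all $A\subset\mathbb Z$ with $|A|=n$ and all $u_i\in[0,1]$. Both quantities satisfy the triangle inequality in $Z$, and $S(Z,n)\le n\|Z\|_2$.

**Lemma 1.** *If $Z=E_mZ$, then $S(Z,n)\le4\sqrt{mn}\,\Gamma(Z)$.*

*Proof.* Split $A$ into residue classes modulo $m$, of sizes $n_1,\dots,n_m$. Within a class the summands are independent. By symmetrization and Lévy's inequality, the expected maximum of their partial sums is at most four times the expected norm of their full sum. Finally $\sum_c\sqrt{n_c}\le\sqrt{mn}$. ∎

Call a centered square-integrable model *elementary* if it takes values in a finite-dimensional subspace, depends on finitely many innovations, and is a càdlàg step function of $u$. Call $Y$ *approximable* if $\inf\Lambda(Y-Z)=0$, the infimum being over elementary $Z$. By Lemma 1, this implies $\Lambda(Y)<\infty$.

**Proposition 2.** *Every approximable model satisfies IP.*

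*Proof.* **Step 1: random weights.** Suppose $\Lambda(Z)<\varepsilon$. Then $S(Z,k)\le\varepsilon\sqrt k+C_Z$ for all $k$ and some constant $C_Z$. Let $w_1,\dots,w_n$ be centered Gaussian variables, independent of $\eta$, with variances at most $s^2$. Write
$$w_i=\int_0^\infty\big(1\{w_i>x\}-1\{w_i<-x\}\big)dx$$
and apply the bound on $S$ to each level set. This gives
$$E\Big\|\sum_iw_iZ_i(i/n)\Big\|\le2\varepsilon\int_0^\infty\!\sqrt{nP(sR_1>x)}\,dx+2C_ZE\max_i|w_i|\le Cs\big(\varepsilon\sqrt n+C_Z\sqrt{\log2n}\big).\tag{2}$$

**Step 2: the bootstrap with known mean.** Let $G_n[Z]$ be the partial sum process of $Z$. Let $\tilde G_n[Z]$ be $\hat G_n$ with $X_{j,n}-\hat\mu_j$ replaced by $Z_j(j/n)$. Then
$$\tilde G_n[Z](1)=n^{-1/2}\sum_jw_jZ_j(j/n),\qquad w_j=r^{-1/2}\sum_{i:\,j\in I_i}R_i.$$
We have $\operatorname{Var}w_j\le1$ and, by Cauchy–Schwarz,
$$\operatorname{Var}\sum_ja_jw_j\le r\sum_ja_j^2.\tag{3}$$
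Lévy's inequality, applied conditionally on $\eta$, together with (2), gives
$$\limsup_n\Big(E\sup_t\|G_n[Z](t)\|+E\sup_t\|\tilde G_n[Z](t)\|\Big)\le C\Lambda(Z).\tag{4}$$

**Step 3: the estimated mean.** Write $\hat\mu_j=\sum_l\gamma_{jl}X_{l,n}$, where $0\le\gamma_{jl}\le b^{-1}1\{|j-l|\le b\}$ for large $n$. Expanding $\mu(l/n)-\mu(j/n)$ into consecutive increments gives
$$\sqrt n\big(\tilde G_n[Y](1)-\hat G_n(1)\big)=\sum_l\Big(\sum_j\gamma_{jl}w_j\Big)Y_l(\tfrac ln)+\sum_{l<n}\Big(\sum_j\kappa_{jl}w_j\Big)\big(\mu(\tfrac{l+1}n)-\mu(\tfrac ln)\big),$$
with $|\kappa_{jl}|\le1\{|j-l|\le b\}$.

By (3), the weights in the first sum have variance at most $3r/b$. By (2), that sum has expected norm $o(\sqrt n)$. By (3) again, the second sum has expected norm at most $\sqrt{3rb}$ times the variation of $\mu$, which is also $o(\sqrt n)$. Lévy's inequality now gives $E\sup_t\|\tilde G_n[Y](t)-\hat G_n(t)\|\to0$.

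**Step 4: elementary models.** An elementary $Z$ is finite-dimensional, $m$-dependent, and stationary on each of finitely many time intervals. Apply the classical invariance principle for $m$-dependent sequences on each interval, deleting $m$ terms at each break to make the pieces independent. This gives $G_n[Z]\Rightarrow G_Z$, a Gaussian process with independent increments and continuous covariance matrix $\Sigma(t)$.

Given $\eta$, the process $\tilde G_n[Z]$ is Gaussian with independent increments and covariance
$$\hat\Sigma_n(t)=\frac1n\sum_{i\le nt}U_iU_i^\top,\qquad U_i=r^{-1/2}\sum_{j\in I_i}Z_j(j/n).$$
Since $r\to\infty$, and only $O(r)=o(n)$ blocks meet a break or the endpoint, $E\hat\Sigma_n(t)\to\Sigma(t)$.

The variables $|U_i|^2$ are uniformly integrable. To see this, split $Z$ into a bounded centered part, whose normalized block sums have bounded fourth moments, and a part that is small in $L^2$. The $U_i$ are also $(r+m)$-dependent. Truncation and Chebyshev's inequality therefore give $\hat\Sigma_n(t)\to\Sigma(t)$ in probability. By monotonicity, the convergence is uniform in $t$.

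Conditionally, each coordinate of $\tilde G_n[Z]$ is a time-changed Brownian motion. Hence the conditional law of $\tilde G_n[Z]$ converges in probability to the law of $G_Z$. The replicates are conditionally independent, so $G_n[Z]$ and $d$ replicates converge jointly to $d+1$ independent copies of $G_Z$.

**Step 5: the limit.** We use a completeness argument as in [DDV]. Take elementary $Z^p$ with $\Lambda(Y-Z^p)\to0$, and let $F$ be the separable closed span of their ranges. By (4), the laws of $G_{Z^p}$ on $C([0,1],F)$ are Cauchy in the bounded Lipschitz metric. They therefore converge to the law of a centered Gaussian process $G$ with independent increments.

Testing against bounded Lipschitz functions and using (4) with Steps 3 and 4 proves IP. If $Y$ takes values in a closed subspace $B$, then so does $G$, by the portmanteau theorem. ∎

## 3. Symmetrization, type 2, and the CLT modulus

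The next lemma replaces martingale inequalities. It is the product-space form of the inequality with which Ivanisvili, van Handel and Volberg solved Enflo's problem [IVV]. We include the short proof.

For $0<p<1$, let $\zeta^p_s$ be i.i.d. variables, independent of everything else, equal to $\frac1{2p}$ with probability $p$ and to $-\frac1{2(1-p)}$ otherwise. They are centered, and
$$\int_0^1\|\zeta_s^p\|_2\,dp=\int_0^1\frac{dp}{2\sqrt{p(1-p)}}=\frac\pi2.$$

**Lemma 3.** *Let $F$ be a square-integrable Banach-valued function of finitely many independent variables $\eta=(\eta_s)$, and let $\eta'$ be an independent copy. Let $D_sF$ be $F(\eta)$ minus its value when $\eta_s$ is replaced by $\eta_s'$. Then*
$$\|F-EF\|_2\le\int_0^1\Big\|\sum_s\zeta^p_sD_sF\Big\|_2dp.$$

*Proof.* For a $0/1$ vector $\xi$, let $\Phi(\xi)$ be the value of $F$ when $\eta_s$ is replaced by $\eta'_s$ for every $s$ with $\xi_s=1$. Let $\xi^s$ be $\xi$ with coordinate $s$ flipped. Let $\mathsf E_p$ average over independent Bernoulli$(p)$ coordinates, and realize $\zeta_s^p$ as $\frac{\xi_s}{2p}-\frac{1-\xi_s}{2(1-p)}$. Averaging over $\xi_s$ first shows that
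$$\frac d{dp}\mathsf E_p\Phi=\sum_s\mathsf E_p\big[\Phi|_{\xi_s=1}-\Phi|_{\xi_s=0}\big]=\mathsf E_p\sum_s\zeta_s^p\big(\Phi(\xi)-\Phi(\xi^s)\big).$$
The left side integrates over $p\in(0,1)$ to $F(\eta')-F(\eta)$, whose $L^2$ norm is at least $\|F-EF\|_2$.

For fixed $\xi$, exchange $\eta_s$ and $\eta_s'$ wherever $\xi_s=1$. This preserves the law of $(\eta,\eta')$ and turns the family $(\Phi(\xi)-\Phi(\xi^s))_s$ into $(D_sF)_s$. The inequalities of Minkowski and Jensen finish the proof. ∎

Apply the lemma to $vF$ and use the definition of $T_2(v)$ conditionally on $(\eta,\eta')$. We obtain
$$\|v(F-EF)\|_2\le\frac\pi2\,T_2(v)\Big(\sum_s\|D_sF\|_2^2\Big)^{1/2}.\tag{5}$$

We also need the following fact, which follows by approximating with step functions in $u$, then with simple random variables, and centering.

**(A)** If $Y$ is regular, then $E_mY$ is a $\|\cdot\|_2$-limit of elementary $B$-valued models $Z$ with $Z=E_mZ$.

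### Proof of Theorem 3(a)

We claim that every centered square-integrable model $Z$ in $B$ satisfies
$$S(Z,n)\le\pi\,T_2(B)\sqrt n\sum_k\delta_k(Z).\tag{6}$$
By martingale convergence we may assume $Z=E_mZ$. Apply Lemma 3 to the vector of partial sums $F=(\sum_{i\in A,\,i\le j}Z_i(u_i))_{j\in A}$, with the maximum norm. The $j$th coordinate of $\sum_s\zeta_s^pD_sF$ is
$$\sum_{k=1}^m\ \sum_{i\in A,\,i\le j}\zeta^p_{i-k+1}\,D_{i-k+1}Z_i(u_i).$$
For fixed $k$, and conditionally on $(\eta,\eta')$, the inner summands are independent and centered. By Doob's inequality and type 2, the maximum over $j$ of the norm of the inner sum has $L^2$ norm at most $2T_2(B)\|\zeta^p_1\|_2\sqrt n\,\delta_k(Z)$. Summing over $k$ and integrating over $p$ gives (6).

Now let $Y$ be regular. We have $\|Y-E_mY\|_2\le\sum_{k>m}\delta_k(Y)\to0$ and
$$\delta_k(Y-E_mY)\le2\min\{\delta_k(Y),\|Y-E_mY\|_2\}.$$
By dominated convergence, $\sum_k\delta_k(Y-E_mY)\to0$. For $Z$ as in (A), $\sum_k\delta_k(E_mY-Z)\le2m\|E_mY-Z\|_2$. So $\sum_k\delta_k(Y-Z)$ can be made arbitrarily small with $Z$ elementary. By (6) and Proposition 2, $Y$ satisfies IP. ∎

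This also proves (1). The formula holds for elementary real models. By the $L^2$ bound just proved, the long-run standard deviation is a seminorm dominated by $\pi\sum_k\delta_k$. Hence the formula passes to the regular real model $f(Y)$.

### Proof of Theorem 1 for $\phi=K_Y$

Write $K=K_Y$. The key estimate is
$$\Gamma\big((E_{2m}-E_m)Y\big)\le2K(\sqrt m\,\delta_m).\tag{7}$$

Fix $v$ and split $Y=(Y-vY)+vY$. The first part contributes at most $2\Gamma(Y-vY)$ to the left side of (7).

For the second part, let $F$ be a sum of independent copies of $E_{2m}Y(u_1),\dots,E_{2m}Y(u_n)$. It is a function of $2mn$ independent variables. Freeze the $m$ most recent innovations of each copy and apply (5) to the other $mn$. Each of those has $\|D_sF\|_2\le\delta_m$. Integrating the squared inequality over the frozen variables gives
$$\Gamma\big(v(E_{2m}-E_m)Y\big)\le\tfrac\pi2\,T_2(v)\sqrt m\,\delta_m.$$
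Taking the infimum over $v$ proves (7).

For $m/2<k\le m$ we have $\sqrt m\,\delta_m\le\sqrt{2k}\,\delta_k$. Lemma 1, (7) and concavity of $K$ therefore give, for every $n$,
$$\frac{S((E_{2m}-E_m)Y,n)}{\sqrt n}\le C\sqrt m\,K(\sqrt m\,\delta_m)\le C\sum_{m/2<k\le m}\frac{K(\sqrt k\,\delta_k)}{\sqrt k}.$$
Sum this over $m,2m,4m,\dots$ with $n$ fixed. By $(*)$, we get $\Lambda(Y-E_mY)\to0$ as $m\to\infty$.

It remains to approximate $E_mY$ for fixed $m$. For $Z$ as in (A), the model $vZ$ is elementary, and Lemma 1 gives
$$\Lambda(E_mY-vZ)\le4\sqrt m\,\big(\Gamma(Y-vY)+T_2(v)\|E_mY-Z\|_2\big).$$
Condition $(*)$ forces $K(0)=0$. So the right side can be made arbitrarily small by choosing first $v$ and then $Z$. Proposition 2 applies. ∎

### Proof of Corollary 1

We use Pisier's characterization [LT, Section 10.1]: a centered $Y$ satisfies the i.i.d. CLT if and only if, for every $\varepsilon>0$, there is a centered simple random variable $Y'$ with $\Gamma(Y-Y')<\varepsilon$.

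Assume statement 1 and take such a $Y'$, with values in a finite-dimensional space $F$. The coordinate functionals of $\ell^\infty$ form a totally bounded subset of $F^*$. So for any $\varepsilon'>0$ there is a map $\tau:\mathbb N\to\mathbb N$ with finite range such that $\|x-x\circ\tau\|\le\varepsilon'\|x\|$ on $F$. The finite-rank contraction $vx=x\circ\tau$ satisfies $\Gamma(Y-vY)\le2\varepsilon+\varepsilon'\Gamma(Y')$. This proves statement 2.

Given statement 2, choose a positive, decreasing, summable sequence with $K(\sqrt k\,\delta_k)\le2^{-k}$. Theorem 1 gives statement 3.

Assume statement 3. It is enough to construct a stationary model with marginal $P$ and $\delta_k(Y)\le\delta_k$ whose IP implies the i.i.d. CLT. Small coefficients can force $Y$ to be small, so the family of models in statement 3 could be empty. We therefore understand statement 3 with the normalization
$$\delta_1\ge2\Big(\int\|x\|^2dP\Big)^{1/2}.$$
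Enlarging $\delta_1$ does not affect $(*)$, so the preceding paragraph still applies. With this normalization the i.i.d. model belongs to the family, and statement 1 follows. ∎

By concavity of $K$, the sequence constructed here in fact gives IP for every stationary model with marginal $P$ and $\delta_k(Y)=O(\delta_k)$.

## 4. Bracketing

In this section $V$ is a model in $B$ that is regular except that it need not be centered. Put $\Theta_q=\sum_{k>q}\delta_k(V)$.

We prove a result more general than Theorem 1 requires. Following [DDT], it asks for smoothness of the brackets only, not of the functions themselves.

**Theorem 4.** *Let $\mathcal F$ be a countable class of Borel functions on $B$. Suppose that, for each $j\ge1$, it is covered by $N_j$ brackets $[l,h]$ with $L_j$-Lipschitz endpoints and $\|(h-l)(V)\|_2\le e_j$, where $e_j>0$ and $(L_j)$ is nondecreasing. Put $H_j=1+\sum_{i\le j}\log N_i$. If*
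$$\sum_j\sqrt{H_{j+1}}\ \inf_{q\in\mathbb N}\big(\sqrt q\,e_j+L_{j+1}\Theta_q\big)<\infty,\tag{8}$$
*then the $\ell^\infty(\mathcal F)$-valued model $Y=(f(V)-Ef(V))_{f\in\mathcal F}$ satisfies IP.*

**Lemma 4.** *Let $\mathcal G$ consist of at most $e^H$ functions, where $H\ge1$. Suppose each $g\in\mathcal G$ is $L$-Lipschitz, with $|g|\le M$ and $\|g(V)\|_2\le\sigma$. Then $W=(g(V)-Eg(V))_{g\in\mathcal G}$ satisfies, for every integer $q\ge1$,*
$$S(W,n)\le C\big[\sqrt{nH}\,(\sqrt q\,\sigma+L\Theta_q)+qMH\big].$$

*Proof.* Write $W=E_qW+\sum_{k>q}(E_k-E_{k-1})W$.

For $E_qW$, split $A$ into $q$ residue classes as in Lemma 1. By Bernstein's inequality and a union bound, a class of size $n_c$ contributes at most $C(\sigma\sqrt{n_cH}+MH)$. The total is at most $C(\sigma\sqrt{qnH}+qMH)$.

For fixed $k$, the shifts of $(E_k-E_{k-1})W$ are martingale differences when listed in decreasing order of time. Their $L^2$ norms are at most $L\delta_k(V)$. On $\mathbb R^{\mathcal G}$, the maximum norm is within an absolute factor of the $\ell^{2H}$ norm. Martingale differences in $\ell^p$, $p\ge2$, satisfy $E\|\sum d_i\|^2\le(p-1)\sum E\|d_i\|^2$ [P]. With Doob's inequality, the $k$th term therefore contributes at most $C\sqrt{nH}\,L\delta_k(V)$. ∎

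### Proof of Theorem 4

We use Ossiander's adaptive truncation. As in [PR], it has to be carried out without indicator functions, so that Lipschitz bounds are preserved.

Choose $q_j$ such that the numbers $t_j=\sqrt{H_{j+1}}(\sqrt{q_j}\,e_j+L_{j+1}\Theta_{q_j})$ are summable. Assign to each $f$ one bracket at every level, and let $[l_j,h_j]$ be the intersection of the first $j$. These brackets are nested and have $L_j$-Lipschitz endpoints. As $f$ varies, the list $(l_i,h_i)_{i\le j}$ takes at most $e^{H_j}$ values. Put $\Delta_j=h_j-l_j$.

Fix a level $p$. The model $Z^p=(l_p(V)-El_p(V))_{f\in\mathcal F}$ is finite-dimensional and regular. It is approximable, by the proof of Theorem 3(a). So it suffices to show
$$\Lambda(Y-Z^p)\le C\sum_{j\ge p}t_j.\tag{9}$$

Given $n$, define for $j\ge p$
$$M_j=e_j\sqrt{\frac n{q_jH_{j+1}}},\qquad c_j=\min_{p\le i\le j}(l_i+M_i),$$
$$g_j=l_{j+1}\wedge c_j-l_j\wedge c_j,\qquad g_j'=\min\{(\Delta_{j+1}-M_{j+1})_+,\,M_j\}.$$
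Both $g_j$ and $g'_j$ lie between $0$ and $\min(\Delta_j,M_j)$ and are $2L_{j+1}$-Lipschitz. Each ranges over at most $e^{H_{j+1}}$ functions as $f$ varies. We claim that, for every $P>p$,
$$0\le f-l_p-\sum_{j=p}^{P-1}g_j\le(\Delta_p-M_p)_++\sum_{j=p}^{P-1}g'_j+M_P.\tag{10}$$

Since $l_{j+1}\wedge c_j=l_{j+1}\wedge c_{j+1}$ and $l_p\wedge c_p=l_p$, the middle expression in (10) equals $f-l_P\wedge c_P\ge0$. Write it as
$$(f-f\wedge c_p)+\sum_{j=p}^{P-1}(f\wedge c_j-f\wedge c_{j+1})+(f\wedge c_P-l_P\wedge c_P).$$
The first term is at most $(\Delta_p-M_p)_+$, and the last is at most $M_P$. The $j$th summand equals $(f\wedge c_j-l_{j+1}-M_{j+1})_+$. It is at most $g_j'$ because $f\le h_{j+1}$ and $c_j\le l_{j+1}+M_j$. This proves (10).

If $0\le g\le\bar g$, a centered partial sum of $g$ is bounded in absolute value by that of $\bar g$ plus $n\sup_uE\bar g(V(u))$. Applying this to (10), we bound $S(Y-Z^p,n)$ by four kinds of terms.

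- The centered sums of $g_j$ and $g'_j$ contribute at most $C\sqrt n\,t_j$, by Lemma 4 with $q=q_j$.
- The means of $g_j'$ contribute at most $ne_{j+1}^2/M_{j+1}\le\sqrt n\,t_{j+1}$.
- Each of the finitely many functions $(\Delta_p-M_p)_+$ contributes at most $3(n/M_p)\sup_uE[\Delta_p^21\{\Delta_p>M_p\}]$. This is $o(\sqrt n)$, since $M_p$ is a fixed multiple of $\sqrt n$ and $\{V(u)\}$ is relatively compact in $L^2$.
- The constant $M_P$ contributes $nM_P$, which tends to $0$ as $P\to\infty$.

Letting $P\to\infty$ and then $n\to\infty$ gives (9). ∎

### Proof of Theorem 1 for $\phi=J_Y$

We record two elementary facts, which are used again in Section 5. If $g\ge0$ is nonincreasing on $(0,\infty)$ and $\ell_j$ is the length of $\{g>2^j\}$, then
$$\tfrac12\sum_{j\ge1}2^j\min(a,\ell_j)\le\int_0^ag\le2a+\sum_{j\ge1}2^j\min(a,\ell_j).\tag{11}$$
Also, with $\psi(\sigma)=\sum_k\min(\delta_k,\sigma/\sqrt k)$,
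$$\sum_k\frac1{\sqrt k}\sum_j2^j\min(\sqrt k\,\delta_k,\ell_j)=\sum_j2^j\psi(\ell_j).\tag{12}$$

We may assume $\delta_1>0$, so that $(*)$ makes $J_Y$ finite. Take $g=\sqrt{\log N}$, which vanishes beyond $2\|Y\|_2$. Then $(*)$, (11) and (12) give $\sum_j2^j(\ell_j+\psi(\ell_j))<\infty$.

Let $\rho(\sigma)=\inf_{q\ge1}(\sqrt q\,\sigma+\sum_{k>q}\delta_k)$. We claim that $\rho(\sigma)\le\sigma+\psi(\sigma)$. This is clear for $\sigma=0$. For $\sigma>0$, let $q$ be the last index with $\delta_q>\sigma/\sqrt q$; if there is none, the choice $q=1$ proves the claim. By monotonicity, each of the first $q$ terms of $\psi(\sigma)$ is at least $\sigma/\sqrt q$. The later terms equal $\delta_k$. This proves the claim.

The function $\rho$ is subadditive, and $\rho(0+)=0$. So we can choose $e_j>\ell_j$ with $\sum2^j\rho(e_j)<\infty$. Then $\log N(e_j)\le4^j$. Each covering set $\mathcal C$ gives a bracket $[\inf_{\mathcal C}f,\sup_{\mathcal C}f]$ with 1-Lipschitz endpoints. Thus (8) holds with $V=Y$, $L_j=1$ and $H_{j+1}\le C4^j$. Since $x\mapsto(f(x))_{f\in\mathcal F}$ is an isometry, Theorem 4 finishes the proof. ∎

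## 5. Counterexamples

### Proof of Theorem 2

We distribute the available dependence among independent components of increasing dimension. A sine function keeps each component small while preserving its long-run variance.

**The scales.** Put $\nu(\lambda)=\#\{k:\delta_k>\lambda\}$ and $e^*=\int_0^\infty\sqrt{\nu(\lambda)}\,d\lambda$. Then $\sqrt k\,\delta_k\le e^*\le\sum_i\delta_i$ for every $k$.

Apply (11) to $g=\phi'$ and put $e_j=\min(e^*,\ell_j)$. Then $e_j\downarrow0$. Since $(*)$ fails, (11) and (12) give
$$\sum_j2^j\min(a,e_j)\le2\phi(a),\qquad\sum_j2^j\psi(e_j)=\infty.\tag{13}$$

Define $\lambda_j\in[0,\delta_1]$ by $\int_0^{\lambda_j}\sqrt\nu=e_j$, so that $\lambda_j\downarrow0$. Set
$$a_{jk}=\int_{\lambda_{j+1}}^{\lambda_j}1\{\delta_k>\lambda\}\,d\lambda,\qquad s_j=e_j-e_{j+1},\qquad\beta_j=\sum_ka_{jk}.$$
Then $\sum_ja_{jk}\le\delta_k$, and Minkowski's inequality gives $\sum_ka_{jk}^2\le s_j^2$.

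Let $q=\nu(\lambda_j)$, where $e_j>0$. Since $\nu\ge q$ on $(0,\lambda_j)$, we have $\sqrt q\,e_j\le\int_0^{\lambda_j}\nu$. Since $\delta_k\le\lambda_j$ for $k>q$, we also have $\sum_{k>q}\delta_k\le\int_0^{\lambda_j}\nu$. Therefore
$$\psi(e_j)\le2\sqrt q\,e_j+\sum_{k>q}\delta_k\le3\int_0^{\lambda_j}\nu=3\sum_{i\ge j}\beta_i.$$
Combining this with (13) and exchanging the order of summation gives
$$\sum_j2^j\beta_j=\infty.\tag{14}$$

**The model.** Let $N_j=2^{4^j}$ and $T=\prod_{j\ge1}\{1,\dots,N_j\}$. Let $\eta_i=(\epsilon_i(j,\tau))_{j\ge1,\,\tau\le N_j}$ consist of independent random signs. Define
$$\xi_i(j,\tau)=s_j\sin\Big(\frac1{s_j}\sum_ka_{jk}\,\epsilon_{i-k+1}(j,\tau)\Big),\qquad Y_i(x)=\sum_j\xi_i(j,x_j),\quad x\in T,$$
with $\xi_i(j,\tau)=0$ if $s_j=0$. This is a centered stationary model in $C(T)$. It satisfies $\|Y\|\le e_1$ and $\delta_k(Y)\le2\sum_ja_{jk}\le2\delta_k$.

**Its complexity.** If $x$ and $y$ agree in their first $j-1$ coordinates, then
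$$|Y(x)-Y(y)|\le2e_j.\tag{15}$$
Let $\mathcal F$ consist of the evaluations at a countable dense set of points. By (15), $N(\varepsilon)\le N_1\cdots N_{j-1}$ for $\varepsilon\ge2e_j$. Hence $\sqrt{\log N(\varepsilon)}\le\sum_j2^{j+1}1\{\varepsilon<2e_j\}$, and (13) gives $J_Y\le8\phi$.

To bound $K_Y$, put $v_0=0$ and $(v_jf)(x)=f(x_1,\dots,x_j,1,1,\dots)$. The range of the contraction $v_j$ is isometric to $\ell^\infty$ of dimension $N_1\cdots N_j$, whose type 2 constant is at most $C2^j$. The variable $(v_i-v_{i-1})Y$ lies in the range of $v_i$ and has norm at most $2e_i$. Thus
$$T_2(v_j)\le C2^j,\qquad\Gamma(Y-v_jY)\le C\sum_{i>j}2^ie_i.$$
Choosing $j=\#\{i:e_i>a\}$ and using (13) gives $K_Y(a)\le C\phi(a)$.

**Divergence.** By Theorem 3(a), $n^{-1/2}\sum_{i\le n}\xi_i(j,\tau)\Rightarrow N(0,\varsigma_j^2)$, where $\varsigma_j^2$ is the long-run variance.

Suppose $s_j>0$ and put $z_k=a_{jk}/s_j$, so that $\sum z_k^2\le1$. Then $\sin z_k\ge\frac56z_k$ and $\prod_k\cos z_k\ge\frac12$. Therefore
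$$E\big[\xi_0(j,\tau)\,\epsilon_{1-k}(j,\tau)\big]=s_j\sin z_k\prod_{k'\ne k}\cos z_{k'}\ge\frac{a_{jk}}3.$$
Taking the covariance of the normalized sum with $n^{-1/2}\sum_{i=1}^n\epsilon_i(j,\tau)$ and applying Cauchy–Schwarz gives $\varsigma_j\ge\beta_j/3$. If $s_j=0$, then $\beta_j=0$ and the same bound holds.

The oscillation of $G_n(1)$ over the product $T$ is the sum of the oscillations of its components. These components are independent. So for every $P$, the variable $2\|G_n(1)\|$ dominates a variable that converges in law to
$$\sum_{j\le P}\varsigma_jQ_j,$$
where $Q_j$ is the range of $N_j$ independent standard normal variables.

Since $\sqrt{2\log N_j}=\sqrt{2\log2}\;2^j$ and $2\log 2>1$, the Borel–Cantelli lemma gives $Q_j\ge2^j$ for all large $j$, almost surely. By (14), the displayed sum tends to infinity almost surely as $P\to\infty$. Hence $\|G_n(1)\|\to\infty$ in probability. ∎

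### Proof of Theorem 3(b)

By decreasing $(\delta_k)$, we may assume it is nonincreasing, summable and at most $1$.

Since $B$ does not have type 2, there are finite families of nonzero vectors with $\sum\|x_i\|^2=1$ for which the Gaussian average $E\|\sum R_ix_i\|$ is arbitrarily large [LT, Chapter 9]. Let $W$ equal $\pm x_i/\|x_i\|$ with probability $\|x_i\|^2/2$ each. By the finite-dimensional CLT, $E\|\sum R_ix_i\|\le\Gamma(W)<\infty$, while $\|W\|=1$.

Put $m_j=16^j$. By rescaling, we obtain symmetric simple variables $W_j$ with
$$\Gamma(W_j)=2^{-j},\qquad\|W_j\|\le2^{-j-1}m_j^{-1/2}\delta_{m_j}.$$
Take independent copies $W_{j,s}$, let $\eta_s=(W_{j,s})_j$, and define
$$Y_i=\sum_{j\ge1}m_j^{-1/2}\sum_{k=1}^{m_j}W_{j,i-k+1}.$$
Then $\|Y\|\le1$ and $\delta_k(Y)\le\delta_k$. The $j$th summand is simple and has $\Gamma$-norm at most $2^{-j}$. By Pisier's characterization, the marginal of $Y$ satisfies the i.i.d. CLT.

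Choose $n_j$ with $E\|\sum_{s=1}^{n_j}W_{j,s}\|\ge2^{-j-1}\sqrt{n_j}$. The bound on $\|W_j\|$ forces $n_j\ge m_j$. So in $\sum_{i=1}^{2n_j}Y_i$, each of $W_{j,1},\dots,W_{j,n_j}$ has coefficient $\sqrt{m_j}=4^j$. Conditioning on these variables and applying Jensen's inequality gives
$$E\|G_{2n_j}(1)\|\ge2^{j-2}.$$
On the other hand, the scalar Efron–Stein inequality gives $\operatorname{Var}\|G_n(1)\|\le(\sum_k\delta_k)^2$ for all $n$. Hence $\|G_{2n_j}(1)\|\to\infty$ in probability. ∎

## 6. Curves and distribution functions

### Proof of Corollary 2

Let $\phi(a)=\frac14\int_0^a\sqrt{\log_+(1/\varepsilon)}\,d\varepsilon$, which is of order $a\sqrt{\log(1/a)}$ near $0$.

For this $\phi$, condition $(*)$ is equivalent to $\sum\delta_k\sqrt{\log k}<\infty$. Indeed, the indices with $\delta_k\le k^{-2}$ contribute a finite amount to both series. For the other indices, $\log(1/(\sqrt k\,\delta_k))\asymp\log k$ for large $k$, because $\delta_k=O(1/k)$.

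Let $\mathcal F$ consist of the evaluations at rational points. Cutting $[0,1]$ into equal intervals gives $N(\varepsilon)=O(\varepsilon^{-1/\gamma})$, so $J_Y=O(\phi)$. Theorem 1 proves the first assertion.

If the series diverges, take the model of Theorem 2 for this $\phi$. It has $e_j\le\exp(-16\cdot4^j)$. Put $P_j=\prod_{i\le j}(2N_i)\le\exp(2\cdot4^j)$, and embed $T$ in $[0,1]$ by $x\mapsto\sum_j2(x_j-1)/P_j$.

Points that first differ in coordinate $j$ are mapped at distance at least $1/P_j\ge e_j$. By (15), the curves are 2-Lipschitz on the image of $T$. Extend them linearly across the gaps and by a constant to the right of the image, and divide by $2$. This gives the required counterexample. ∎

**Remark (Brownian errors).** Corollary 2 covers Brownian errors. The freedom to choose $\mathcal F$ matters here, because the bracketing integral of the whole dual ball is infinite under Wiener measure.

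To see this, for $\theta\in\{\pm1\}^m$ consider the functional
$$f_\theta(x)=\frac1{2m}\sum_{j=1}^m\theta_j\big(x(\tfrac jm)-x(\tfrac{j-1}m)\big),$$
which has norm at most one. Evaluated at Brownian motion, it equals $\frac12m^{-3/2}\langle\theta,g\rangle$ with $g$ standard normal in $\mathbb R^m$.

By the Sauer–Shelah lemma, any set of at least $2^{m/2}$ sign vectors shatters at least $m/10$ coordinates. A bracket containing the corresponding functionals therefore has size at least $cm^{-1/2}$. Thus $\log N(\varepsilon)\ge c'\varepsilon^{-2}$ for small $\varepsilon$. Removing a finite-rank part, as in [HR], changes the entropy only by $O(\log(1/\varepsilon))$ and a constant rescaling of $\varepsilon$.

**Corollary 3 (empirical distribution functions).** *Let $V$ be as in Section 4, with values in $\mathbb R^d$. Suppose its coordinates have densities bounded uniformly in $u$, and $\Theta_q=O(q^{-1-\epsilon})$ for some $\epsilon>0$. Then the model $(1\{V\le x\}-P(V\le x))_{x\in\mathbb Q^d}$ satisfies IP.*

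*Proof.* At level $j$, use a grid of mesh $4^{-j}$ on $[-2^j,2^j]$. In each coordinate, bracket the indicator of a half-line by ramps of slope $4^j$ based at grid points, or by a ramp and a constant outside the grid. The two endpoints differ on an event of probability $O(4^{-j})$, by the density bound or by Chebyshev's inequality.

Taking minima over the coordinates gives brackets with $e_j=O(2^{-j})$, $L_j=O(4^j)$ and $H_j=O(j^2)$. Then (8) holds with $q_j=\lceil4^{j\theta}\rceil$, for any $\theta\in(\frac1{1+\epsilon},1)$. ∎

The required decay does not depend on $d$, and no smoothness of conditional distributions is assumed. We do not claim that this last rate is sharp.

## References

- [C] C. Cuny, Invariance principles under the Maxwell–Woodroofe condition in Banach spaces. *Ann. Probab.* 45 (2017).
- [DDT] H. Dehling, O. Durieu, M. Tusche, Approximating class approach for empirical processes of dependent sequences indexed by functions. *Bernoulli* 20 (2014).
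- [DDV] H. Dehling, O. Durieu, D. Volný, New techniques for empirical processes of dependent data. *Stochastic Process. Appl.* 119 (2009).
- [DMP] J. Dedecker, F. Merlevède, F. Pène, Empirical central limit theorems for ergodic automorphisms of the torus. *ALEA* 10 (2013).
- [DMR] P. Doukhan, P. Massart, E. Rio, Invariance principles for absolutely regular empirical processes. *Ann. Inst. H. Poincaré Probab. Statist.* 31 (1995).
- [HP] J. Hoffmann-Jørgensen, G. Pisier, The law of large numbers and the central limit theorem in Banach spaces. *Ann. Probab.* 4 (1976).
- [HR] F. Heinrichs, L. A. Rodríguez, A functional central limit theorem for locally stationary time series in Banach spaces. arXiv:2609.25791 (2026).
- [IVV] P. Ivanisvili, R. van Handel, A. Volberg, Rademacher type and Enflo type coincide. *Ann. of Math.* 192 (2020).
- [Ja] R. C. James, Nonreflexive spaces of type 2. *Israel J. Math.* 30 (1978).
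- [LT] M. Ledoux, M. Talagrand, *Probability in Banach Spaces*. Springer, 1991.
- [O] M. Ossiander, A central limit theorem under metric entropy with $L_2$ bracketing. *Ann. Probab.* 15 (1987).
- [P] I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22 (1994).
- [PR] N. Phandoidaen, S. Richter, Empirical process theory for locally stationary processes. *Bernoulli* 28 (2022).
- [RS] A. Račkauskas, C. Suquet, On limit theorems for Banach-space-valued linear processes. *Lith. Math. J.* 50 (2010).
- [VW] A. van der Vaart, J. Wellner, *Weak Convergence and Empirical Processes*. Springer, 1996.
- [W] W. B. Wu, Nonlinear system theory: another look at dependence. *Proc. Natl. Acad. Sci. USA* 102 (2005).
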